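\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Birational Maps from Hyperk\"ahler Manifolds\\ of Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For infinitely many $n$ we exhibit a locally complete family of polarized hyperk\"ahler manifolds of $K3^{[n]}$-type whose very general member, of Picard number one, has a dominant rational map of degree greater than one to a symplectic variety. The map extends an object in the Kuznetsov component of a cubic fourfold by its own dual. A deformation argument reduces the proof that it is not birational to the comparison of two discriminants.
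\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14J42, 14E05, 14F08, 14D20.\\
Keywords and Phrases: Hyperk\"ahler manifold, rational map, cubic fourfold.

\section{Introduction}
A projective hyperk\"ahler manifold $X$ has few dominant rational maps to varieties which are not rationally connected, see \cite{LP} and \cite{Voi22}. We are concerned with those maps along which the symplectic form descends,
\begin{equation}\label{map}
f:X\dashrightarrow Z,\qquad Z\text{ a symplectic variety},\qquad 1<\deg f<\infty .
\end{equation}
Here a symplectic variety is a normal projective variety with a symplectic form on its smooth locus which extends holomorphically to a resolution.

For $X$ of $K3^{[n]}$-type, the usual sources of such maps are Lagrangian fibrations and finite groups of symplectic birational transformations. Both require Picard number at least two. In Picard number one, Chen \cite{Chen} showed that a very general projective K3 surface has no rational self-map of degree greater than one. On the other hand, Voisin \cite{Voi04} found a self-map of degree $16$ of the variety of lines on a cubic fourfold. It sends a line to the line residual to its double in a plane section, and it underlies the work \cite{AC,AV} on dense orbits and rational points. Its known analogues in higher dimension live on strict Calabi--Yau manifolds \cite{Voi04,Bai}, and Voisin's second map \cite{Voi16} has a product as its source, see \cite{Verni} for an overview. We know of no example of (\ref{map}) in the literature with $X$ of $K3^{[n]}$-type, of Picard number one and with $n>2$.

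This leaves the question whether such maps are confined to small dimension. We show that they are not.

\begin{theorem}\label{main}
Let $k$ be a positive integer and $n=\frac12k(k+3)$. Suppose that
\begin{equation}\label{goodk}
k^2+6k-4=3y^2\ \text{ for some }y\in\ZZ\qquad\text{and}\qquad 4\mid n .
\end{equation}
Then there is a locally complete $20$-dimensional family of polarized complex hyperk\"ahler manifolds of $K3^{[n]}$-type whose very general member $X$ has Picard number one and admits a dominant rational map of degree greater than one to a symplectic variety of dimension $2n$. There are infinitely many such $k$.
\end{theorem}

The manifold $X$ is a moduli space of stable objects $E$ on a cubic fourfold. For the values (\ref{goodk}), an equivariant Riemann--Roch count forces a self-dual extension between $E$ and its dual, and the self-dual objects so obtained depend on exactly as many parameters as $E$. The target $Z$ is a component of their moduli space. It deforms in a direction in which $X$ cannot follow, and this is why the map is not birational.

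\begin{corollary}\label{notgalois}
The field extension $\CC(Z)\subset\CC(X)$ in Theorem \ref{main} has no non-trivial automorphism. In particular, it is not Galois and has degree at least three.
\end{corollary}

The theorem does not provide self-maps, and we do not compute the degree. The existence of non-birational self-maps in Picard number one and unbounded dimension remains open.

The use of extensions follows H.~Chen's description \cite{HChen} of Voisin's second map. Fixed loci of involutions defined by a duality were studied in \cite{MT} and \cite{FMOS}.

\section{Preliminaries}
We work over $\CC$. Let $Y\subset\PP^5$ be a very general cubic fourfold with hyperplane class $H$ and let
$$\cA=\{E\in D^b(Y)\ |\ H^*(E)=H^*(E(-1))=H^*(E(-2))=0\}$$
be its Kuznetsov component. All functors are derived. The Serre functor of $\cA$ is $[2]$, see \cite{Kuz}. By \cite{AT}, the Mukai lattice of $\cA$ is an even unimodular lattice of rank $24$ with a Hodge structure of K3 type. As $Y$ is very general, its algebraic part is the numerical Grothendieck group $\Lambda$ of $\cA$, which is the root lattice $A_2$ for the pairing $(v,w)=-\chi(v,w)$. Moreover, $T=\Lambda^\perp\otimes\QQ$ is an irreducible Hodge structure whose only endomorphisms are rational scalars.

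We fix a stability condition $\sigma$ on $\cA$ as constructed in \cite{BLMS}. Its central charge is an isomorphism $\Lambda\otimes\RR\to\CC$, so $\sigma$ is generic for every class. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\RR)$, we assume that this isomorphism preserves angles. We write $M(w)$ for the proper good moduli space of semistable objects of class $w$ and fixed phase \cite{BLMNPS}. The stable locus $M^s(w)$ is open and smooth of dimension $w^2+2$. Its tangent space at $E$ is $\Ext^1(E,E)$, on which the Yoneda product is a symplectic form.

\begin{theorem}\label{known}
\begin{itemize}
\item[(a)] If $v\in\Lambda$ is primitive, then $M(v)=M^s(v)$ is a projective hyperk\"ahler manifold of $K3^{[n]}$-type with $2n=v^2+2$, and the Mukai homomorphism is a Hodge isometry $v^\perp\cong H^2(M(v),\ZZ)$. As $Y$ varies, these manifolds form a locally complete $20$-dimensional polarized family.
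\item[(b)] If $u\in\Lambda$, $u^2=2$ and $k\geq3$, then $M(ku)$ is a projective irreducible symplectic variety, and the Mukai homomorphism is a Hodge isometry $u^\perp\cong H^2(M(ku),\ZZ)$.
\item[(c)] An irreducible symplectic variety $N$ has a universal locally trivial deformation. Its base is smooth, and the period map identifies it with an open subset of the Beauville--Bogomolov quadric $\{q_N=0\}\subset\PP H^2(N,\CC)$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), see \cite[Section 29]{BLMNPS}. For (b), see \cite{Sacca}, where $M(ku)$ is deformed to a moduli space of sheaves on a K3 surface, together with \cite{PR}. For (c), see \cite{BL}.
\end{proof}

Orthogonal complements are taken in the Mukai lattice. In (a) and (b) the second rational cohomology is thus the sum of $T$ and the line spanned by an ample class.

By the \emph{stable factors} of an object we mean the Jordan--H\"older factors of its Harder--Narasimhan factors. The following goes back to Mukai \cite{Mukai}.

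\begin{proposition}\label{mukai}
If $0\neq E\in\cA$ is not stable for some numerical stability condition, then every stable factor $S$ of $E$ satisfies $4\leq\ext^1(S,S)<\ext^1(E,E)$.
\end{proposition}
\begin{proof}
A non-zero semistable object $G$ has $\ext^1(G,G)=[G]^2+2\hom(G,G)\geq4$. Let $A\to E\to B$ be a triangle with $\Hom(A,B)=0$. In the spectral sequence computing $\Ext^*(E,E)$, the only differentials involving $\Ext^1(A,A)\oplus\Ext^1(B,B)$ start at $\Hom(A,B)$ or end at its dual $\Ext^2(B,A)$. Hence
$$\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(E,E).$$
We apply this repeatedly, first to split off the Harder--Narasimhan factors, and then, inside a semistable object, to split off the largest subobject all of whose factors are isomorphic to a given stable subobject. We get semistable objects $G_i$, each with a single stable factor $S_i$ of some multiplicity $m_i$, such that
$$\ext^1(E,E)\geq\sum\ext^1(G_i,G_i)\geq\sum(m_i^2[S_i]^2+2).$$
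As $E$ is not stable, there are either two summands at least, or one with $m_i>1$.
\end{proof}

For $E\in\cA$ let $c(E)$ be the class of $\ch_3(E)$ in $\mathrm{CH}_1(Y)_\QQ/\QQ H^3$. These cycles were studied in \cite{SY}. We need the following instance of Mumford's argument \cite{Mumford}.

\begin{proposition}\label{mumford}
Let $v\in\Lambda$ be primitive. Consider countably many algebraic families of $1$-cycles on $Y$ with rational coefficients, each with a base of dimension less than $\dim M(v)$. Then for very general $E\in M(v)$, no member of these families has class $c(E)$.
\end{proposition}
\begin{proof}
The pairs of parameters at which two families of cycles are rationally equivalent form a countable union of closed sets. So if the claim fails, there is a smooth variety $B$ with a dominant morphism to $M(v)$ and a morphism to one of the bases, over which the two families of cycles have fiberwise the same class. By the Bloch--Srinivas argument \cite[Chapter 10]{VoiBook}, both families send a generator of $H^{3,1}(Y)$ to the same $2$-form on $B$. By Theorem \ref{known}(a), the first form is the pullback of a symplectic form on $M(v)$, so its generic rank is $\dim M(v)$. The second is pulled back from a variety of smaller dimension, a contradiction.
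\end{proof}

\section{Duality construction}
Since $\omega_Y=\OO(-3)$, Serre duality shows that the contravariant involution
$$D(E)=E^\vee(-1)[1]$$
preserves $\cA$. We have
\begin{equation}\label{tensor}
\Hom(DE,E[i])=H^{i-1}(E\otimes E(1)).
\end{equation}
The exchange of the two factors acts on the right hand side, and corresponds up to sign to applying $D$ on the left hand side. Let $\chi^\pm(E)$ be the Euler characteristics of the two eigenspaces in $H^*(E\otimes E(1))$.

For a line $\ell\subset Y$ we consider the classes
$$u_0=[\OO]-[\OO(-1)]-[\OO_\ell],\qquad u_1=4[\OO]-[\OO(1)]+[\OO_\ell(1)].$$
They satisfy $\chi(u_i(j))=0$ for $j=0,-1,-2$ and so lie in $\Lambda$. Using $\chi(\OO_\ell,\OO(j))=-2-j$, one finds $u_0^2=u_1^2=2$ and $(u_0,u_1)=1$. Hence they form a basis.

\begin{proposition}\label{numerics}
Let $E\in\cA$ have class $w$. Then
\begin{itemize}
\item[(a)] $Dw=(u_0,w)u_0-w$ and $c(DE)=c(E)$,
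\item[(b)] $2\chi^\pm(E)=(u_0,w)^2-w^2\mp3(u_0,w)$.
\end{itemize}
\end{proposition}
\begin{proof}
As $\det N_{\ell/Y}=\OO_\ell(1)$, we have $D[\OO_\ell]=[\OO_\ell]$ and therefore $Du_0=u_0$. The isometry $D$ of $\Lambda$ is not the identity since it changes the sign of the rank of $u_1$. This gives the first formula. The second holds because $\ch_3(DE)-\ch_3(E)$ lies in $H\cdot\mathrm{CH}^2(Y)_\QQ=\QQ H^3$.

By (\ref{tensor}), $\chi^++\chi^-=(Dw,w)=(u_0,w)^2-w^2$. The difference of the symmetric and the exterior square is the Adams operation $\psi^2$. So $\chi^+-\chi^-$ equals $t(w)=\chi(\psi^2(w)\otimes\OO(1))$, which is linear in $w$. From $\ch(\OO_\ell)=[\ell]-\frac12[\mathrm{pt}]$ we get $\chi(\psi^2[\OO_\ell]\otimes\OO(j))=8j+4$. Hence
$$t(u_0)=6-0-12=-6,\qquad t(u_1)=24-55+28=-3,$$
that is, $t(w)=-3(u_0,w)$.
\end{proof}

Let $P$ be a stable object of class $u_0$. Since $\ext^1(DP,DP)=4$, the object $DP$ is stable by Proposition \ref{mukai}. It has the same class as $P$, so the phases satisfy $\phi(DP)=\phi(P)+2m$ for some $m\in\ZZ$. Replacing $P$ by $P[m]$ and rotating $\sigma$, we arrange $\phi(P)=\phi(DP)=0$. We set
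$$u=[P]=\pm u_0 .$$
The next proof is the usual induction showing uniqueness of stability conditions on Kuznetsov components, compare \cite{FGLZ}.

\begin{proposition}\label{dualstable}
If $E$ is stable, then $DE$ is stable and $\phi(DE)=-\phi(E)$.
\end{proposition}
\begin{proof}
Declare $E$ to be $\sigma'$-semistable of phase $\phi$ if $DE$ is $\sigma$-semistable of phase $-\phi$. As $D$ acts on $\Lambda\otimes\RR=\CC$ by complex conjugation, $\sigma'$ is a stability condition with the same central charge as $\sigma$. We prove by induction on $\ext^1(E,E)$ that an object $E$ which is stable for one of them is stable of the same phase for the other. This is true for $P$ by construction.

If $E$ were not stable for the other condition, its stable factors would be stable of the same phases for the first one, by Proposition \ref{mukai} and induction. This is impossible. So $E$ is stable for both, and its two phases agree modulo $2$.

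Choose an object $Q$ which is stable of the same phase for both conditions and has $\chi(Q,E)\neq0$. If $(u,[E])\neq0$ we take $Q=P$. Otherwise $[E]^2\geq6$, and by induction any stable object of class $u_1$ will do. For some $i$ the space $\Hom(Q,E[i])$ is non-zero, and so is its dual $\Hom(E[i],Q[2])$. Hence either $E$ is a shift of $Q$, or both phases of $E[i]$ lie strictly between $\phi(Q)$ and $\phi(Q)+2$. In either case they are equal.
\end{proof}

For $j\geq1$ we take $M(ju)$ to parametrize objects of phase $0$. The dual of a perfect complex commutes with base change, so $D$ induces a regular involution $\iota$ of $M(ju)$.

\begin{proposition}\label{fixed}
The fixed locus of $\iota$ in $M^s(ju)$ is smooth and symplectic, and each of its components has dimension $j^2+3j$ or $j^2-3j$.
\end{proposition}
\begin{proof}
The fixed locus of an involution of a smooth space is smooth. Let $V$ be a fixed point and let $a$ be the dimension of the fixed locus at $V$. By (\ref{tensor}), $V\otimes V(1)$ has cohomology of dimensions $1$, $2j^2+2$, $1$ in degrees $-1,0,1$ and no other. An isomorphism $\beta:DV\to V$ spans $H^{-1}$, so it is an eigenvector of the exchange, say with eigenvalue $\epsilon$.

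The first order deformation of $V$ given by $\xi\in\Ext^1(V,V)$ is self-dual if and only if $\beta$ extends to it, that is, if and only if $(\xi\otimes1+1\otimes\xi)\beta=0$. Hence the isomorphism $\xi\mapsto(\xi\otimes1)\beta$ identifies the tangent space of the fixed locus with the $(-\epsilon)$-eigenspace in $H^0$. By Proposition \ref{numerics}(b), the $(-\epsilon)$-eigenspace in $H^*$ has Euler characteristic $j^2\pm3j$. It does not contain $H^{-1}$, and so
$$a=j^2\pm3j\quad\text{or}\quad a=j^2\pm3j+1 .$$
Up to sign, $d\iota$ is the map $\xi\mapsto\beta\circ D\xi\circ\beta^{-1}$. Since $D$ reverses compositions, this involution multiplies the Yoneda form by $1$ or $-1$. In the second case both of its eigenspaces are isotropic and $a=j^2+1$, which is not among the values above. So $d\iota$ is symplectic and $a$ is even. As $j^2\pm3j$ is even, the claim follows.
\end{proof}

From now on, let $k$ and $y$ satisfy (\ref{goodk}). The equation can be written as $(k+3)^2-3y^2=13$. Multiplying $11+6\sqrt3$ by those powers of the unit $2+\sqrt3$ which are congruent to $1$ modulo $8$, we obtain infinitely many solutions with $8\mid k$, and these have $4\mid n$. Table \ref{data} shows the first cases.

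\begin{table}[ht]
$$\begin{array}{r|r|r|r|r}
k & y & n & \dim M(v) & \dim M(ku)\\ \hline
8 & 6 & 44 & 88 & 130\\
13 & 9 & 104 & 208 & 340\\
37 & 23 & 740 & 1480 & 2740\\
56 & 34 & 1652 & 3304 & 6274\\ \hline
\end{array}$$
\caption{\label{data} The first solutions of (\ref{goodk})}
\end{table}

We have $k\geq3$ and $k\equiv y\pmod 2$. Choose a root $u'\in\Lambda$ with $(u,u')=1$ and set $v=\frac12(k-y)u+yu'$. Then
\begin{equation}\label{classv}
(u,v)=k,\qquad v^2=\tfrac12(k^2+3y^2)=k^2+3k-2=2n-2 .
\end{equation}
A prime dividing $(v,w)$ for all $w\in\Lambda$ divides both $k$ and $v^2$, so it equals $2$. As $\Lambda$ has discriminant $3$, this would give $v\in2\Lambda$, whereas $v^2/2=n-1$ is odd. Hence $(v,w)=1$ for some $w\in\Lambda$. In particular $v$ is primitive, and
$$X=M(v)$$
is a hyperk\"ahler manifold of dimension $2n=k^2+3k$ and Picard number one. It carries a universal family, because pairing the twisted universal family with an object of class $w$ gives a twisted complex of rank $\pm1$, whose determinant trivializes the Brauer class.

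Replacing $v$ by $Dv$ if necessary, we let $X$ parametrize objects of phase $-\alpha$ with $0<\alpha<\frac12$. For $E\in X$ the dual $DE$ is stable of phase $\alpha$. Stability and Serre duality give $\Hom(DE,E[i])=0$ unless $i=1,2$. So $E\otimes E(1)$ has cohomology only in degrees $0$ and $1$. By Proposition \ref{numerics}(b) and (\ref{classv}),
$$\{\chi^+(E),\chi^-(E)\}=\{1,\ 1-3k\}.$$
The eigenspace of Euler characteristic $1$ therefore meets $\Hom(DE,E[1])$ non-trivially. This leads to the following construction.
\begin{enumerate}
\item Take a general object $E\in X$.
\item Choose a non-zero morphism $e:DE\to E[1]$ in this eigenspace.
\item Complete it to a triangle
\begin{equation}\label{triangle}
E\longrightarrow V\longrightarrow DE\stackrel{e}{\longrightarrow}E[1].
\end{equation}
\end{enumerate}
The object $V$ has class $v+Dv=ku$. Applying $D$ to (\ref{triangle}) gives a triangle of the same shape with middle term $DV$ and connecting morphism $\pm e$. Hence $DV\cong V$.

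\section{Proof of the dominance}
Let $V$ be any object of class $ku$ with $DV\cong V$ whose stable factors have phases in $[-\alpha,\alpha]$. By Proposition \ref{dualstable}, $D$ permutes the stable factors, counted with multiplicity. We group them into \emph{blocks}. A block is either a single self-dual factor, or a pair $\{A,DA\}$ with $A\not\cong DA$. Each block has total class $ju$ for an integer $j\geq1$, which we call its weight. The weights add up to $k$.

\begin{proposition}\label{blocks}
The blocks of weight $j\leq k$ vary in finitely many families of dimension at most $j^2+3j$. A family of pairs of weight $k$ attains this bound only if the phases of the two factors are $\pm\alpha$.
\end{proposition}
\begin{proof}
For self-dual factors this is Proposition \ref{fixed}. A pair is determined by $A\in M^s(a)$, where $(u,a)=j$. The angle between $a$ and $u$ is at most the angle between $v$ and $u$. With $x=j/k$ this means $a^2\leq x^2v^2$, with equality only if $\phi(A)=\pm\alpha$. By (\ref{classv}),
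$$j^2+3j-(a^2+2)\ \geq\ j^2+3j-x^2(k^2+3k-2)-2\ =\ (1-x)(3j-2-2x).$$
The right hand side is non-negative because $k\geq2$.
\end{proof}

If there are at least two blocks, their weights satisfy
\begin{equation}\label{drop}
\sum(j^2+3j)\leq k^2+3k-2=2n-2 .
\end{equation}
We write $N=M(ku)$ and $N^s=M^s(ku)$.

\begin{corollary}\label{boundary}
The fixed locus of $\iota$ in $N\smallsetminus N^s$ has dimension at most $2n-2$.
\end{corollary}
\begin{proof}
Its points are self-dual polystable objects which are not stable. Those with two or more blocks are covered by (\ref{drop}). The others are of the form $A\oplus DA$ with $[A]=\frac k2u$, and they depend on $\frac12k^2+2\leq2n-2$ parameters.
\end{proof}

\begin{theorem}\label{dominance}
The construction defines a dominant, generically finite rational map from $X$ to a component $Z^\circ$ of the fixed locus of $\iota$ in $N^s$. The normalization $Z$ of the closure of $Z^\circ$ in $N$ is a symplectic variety of dimension $2n$, and $Z\smallsetminus Z^\circ$ has codimension at least two.
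\end{theorem}
\begin{proof}
We first show that the object $V$ in (\ref{triangle}) is stable if $E$ is very general. Being an extension of $DE$ by $E$, it has all phases in $[-\alpha,\alpha]$. By Proposition \ref{numerics}(a) we have $c(V)=2c(E)$. So $c(E)$ is half the sum of the classes $c(S)$, taken over the stable factors $S$ of $V$. Moduli spaces of stable objects carry universal families \'etale locally. Hence Proposition \ref{mumford} shows that the blocks of $V$ do not belong to families whose dimensions add up to less than $2n$.

By (\ref{drop}) there is a single block. Suppose that it is a pair. By Proposition \ref{blocks}, the first Harder--Narasimhan factor $A\to V$ is then stable of phase $\alpha$. Since $\Hom(A,E)=0$, the composition $A\to V\to DE$ is non-zero, and so it is an isomorphism. This splits (\ref{triangle}), contrary to $e\neq0$. Hence $V$ is stable.

Over a small affine open subset of $X$, the eigenspaces used in step 2 form a non-zero trivial vector bundle. We choose a nowhere vanishing section $e$ and form (\ref{triangle}) with the universal family. As stability is an open condition, we get a rational map $f$ from $X$ to the fixed locus of $\iota$ in $N^s$. Since $c(E)=\frac12c(V)$, its image has dimension at least $2n$ by Proposition \ref{mumford}. The components of the fixed locus have dimension at most $k^2+3k=2n$ by Proposition \ref{fixed}. So $f$ is generically finite and dominates one of them, $Z^\circ$.

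The statement on the codimension follows from Corollary \ref{boundary}. The symplectic form $\omega_N$ of $N$ restricts to a symplectic form on $Z^\circ$, which therefore extends to one on the smooth locus of $Z$. As $\omega_N$ extends to a resolution of $N$, the form $f^*\omega_N$ is holomorphic on $X$. Taking the trace along $f$ shows that $\omega_N|_{Z^\circ}$ is holomorphic on a resolution of $Z$.
\end{proof}

\section{Proof of the non-birationality}
Let $\nu:Z\to N$ be the natural finite morphism. The next step is modelled on the proof of the Fujiki relations for classes which stay algebraic under all deformations.

\begin{proposition}\label{divisible}
The polynomial $\gamma\mapsto\int_Z(\nu^*\gamma)^{2n}$ on $H^2(N,\CC)$ is divisible by $q_N$.
\end{proposition}
\begin{proof}
The involution $\iota$ preserves $\omega_N$, since it fixes $Z^\circ$ pointwise. So it acts trivially on the irreducible Hodge structure $T$. It also preserves the ample ray, and thus acts trivially on $H^2(N,\CC)$. By Theorem \ref{known}(c), it extends to a fiberwise involution of the universal locally trivial deformation of $N$.

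Let $\cN\to\Delta$ be the restriction of this deformation to a small disc through the origin. Near $N^s$, the fixed locus of the involution in $\cN$ is smooth over $\Delta$. Let $\cZ$ be the normalization of its irreducible component containing $Z^\circ$. This is a complex space of dimension $2n+1$, proper and flat over $\Delta$. After shrinking $\Delta$ and passing to a connected component, we may assume that the central fiber $\cZ_0$ is connected.

The fiber $\cZ_0$ has pure dimension $2n$ and is smooth at the points lying over $N^s$. By Corollary \ref{boundary}, two distinct components of $\cZ_0$ meet in dimension at most $2n-2$. By Grothendieck's connectedness theorem \cite[Chapter 19]{BS}, the zero set of a function on a normal germ of dimension $2n+1$ cannot be disconnected by removing a subset of dimension at most $2n-2$. Hence $\cZ_0$ is irreducible, and it is generically reduced. It follows that every fiber $\cZ_t$ has class $\nu_*[Z]$ in $H_{4n}(\cN)=H_{4n}(N)$.

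Let $\gamma_t\in H^2(\cN_t,\CC)=H^2(N,\CC)$ span the period of $\cN_t$. On a resolution of any component of $\cZ_t$, it pulls back to a class of type $(2,0)$. The $2n$-th power of such a class vanishes in dimension $2n$. So $\int_Z(\nu^*\gamma_t)^{2n}=0$ for small $t$. As the disc was arbitrary, the polynomial vanishes on a non-empty open subset of the irreducible quadric $\{q_N=0\}$.
\end{proof}

\begin{proposition}\label{iso}
If $f:X\dashrightarrow Z$ is birational, then it is an isomorphism.
\end{proposition}
\begin{proof}
The inverse is defined on an open set $W\subset Z^\circ$ whose complement in $Z$ has codimension at least two. It pulls the symplectic form $f^*\omega_N$ back to $\omega_N|_W$. So it is \'etale, and being birational, it is an open immersion $W\subset X$. Every regular function on $W$ is constant, and every non-zero effective divisor on $X$ is ample and has affine complement. Hence $X\smallsetminus W$ has codimension at least two as well.

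An ample line bundle on $Z$ therefore extends from $W$ to a line bundle on $X$ with the same ring of sections. This extension is big, and it is ample since $X$ has Picard number one. So $X$ and $Z$ are the Proj of the same graded ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{known}(a) and \ref{dominance}, we only have to exclude that $f$ is birational. If it is, Proposition \ref{iso} gives a finite morphism $g=\nu\circ f:X\to N$. The Fujiki relation on $X$ yields
$$\int_Z(\nu^*\gamma)^{2n}=\int_X(g^*\gamma)^{2n}=c_X\cdot q_X(g^*\gamma)^n,\qquad c_X>0 .$$
By Proposition \ref{divisible}, the irreducible form $q_N$ divides $q_X\circ g^*$. So $q_X\circ g^*=\mu\, q_N$ for some $\mu\in\QQ$. Evaluating on an ample class shows that $\mu\neq0$.

Under the isometries of Theorem \ref{known}, $g^*$ is a morphism of Hodge structures $u^\perp\otimes\QQ\to v^\perp\otimes\QQ$. It maps $T$ to $T$, and thus acts on $T$ by a rational scalar $\lambda$. Hence $\mu=\lambda^2$, and $\lambda^{-1}g^*$ is an isometry between these two rational quadratic spaces of dimension $23$. Their discriminants are, up to sign, $u^2=2$ and $v^2=2(n-1)$. So $n-1$ is a square. This is impossible since $n-1\equiv3\pmod 4$.
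\end{proof}

\begin{proof}[Proof of Corollary \ref{notgalois}]
An automorphism of the extension is a birational transformation of $X$ which preserves $f^*\omega_N$. It acts trivially on $T$ and fixes the ample generator of the Picard group. So it is biregular and acts trivially on $H^2(X,\ZZ)$. On a manifold of $K3^{[n]}$-type, such an automorphism is the identity \cite{Beauville,HT}.
\end{proof}

\end{document}
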